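\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathrm{d}\kern0.2pt}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\baselineskip=4.4mm

\title{\bf On the Benjamin--Lighthill bounds and non-existence for
three-dimensional steady waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\vspace{-10mm}

\begin{abstract}
Three-dimensional, irrotational, steady gravity waves are studied in a channel of
rectangular cross-section and, more generally, on flows periodic across the stream.
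No periodicity, symmetry or decay along the stream is assumed. (i)~Bernoulli's
constant of every wave exceeds the critical value. (ii)~Under an explicit bound for
the slope of the free surface, the flow force of every wave is less than that of the
subcritical stream; this is the upper inequality of the Benjamin--Lighthill
conjecture. Under the same bound, solitary waves are supercritical and the exact
wave resistance in a subcritical stream is non-negative. (iii)~The lower inequality
of the conjecture is false for three-dimensional flows periodic across the stream.
\end{abstract}

\section{Introduction}

A steady flow of water along a horizontal channel has three invariants: the rate of
flow, the total head (Bernoulli's constant) and the flow force. Benjamin and
Lighthill \cite{BL} conjectured that, for a given rate of flow, the head of every
wave exceeds the critical value, and its flow force lies between those of the two
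uniform streams with that head. For two-dimensional motion this is now a theorem.
Stokes waves were treated by Keady and Norbury \cite{KN} and by Benjamin \cite{Ben}.
Bounds for the head and the profile of an arbitrary wave were found by Kozlov and
Kuznetsov \cite{KK}, and extended to unidirectional flows with vorticity by Kozlov,
Kuznetsov and Lokharu \cite{KKL}; the latter paper is our starting point. The
inequalities for the flow force were proved in \cite{KKL2} for near-critical waves
with vorticity and bounded slope, and by Lokharu \cite{L} for all unidirectional
waves. The closely related theorem that subcritical solitary waves do not exist is
due to Kozlov, Lokharu and Wheeler \cite{KLW}.

All these proofs use the stream function, usually together with the maximum
principle, and neither tool is available when the motion varies across the channel.
Yet this is the typical situation: the waves behind a ship or an obstacle in a canal
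are three-dimensional, and the upper inequality of the conjecture says that they
produce drag rather than thrust. For the existence of three-dimensional periodic
waves see \cite{IP} and the references therein. The non-existence theorems of Craig
\cite{C} and of Lokharu and Nilsson \cite{LN} concern waves decaying in all
horizontal directions, and so do not apply to a channel.

The purpose of this paper is to find which of the Benjamin--Lighthill bounds survive
in three dimensions. To our knowledge, no results of this kind were available. We
treat irrotational flows only.

\subsection{Statement of the problem}

The $x$-axis points along the stream, the $y$-axis across it and the $z$-axis
upwards. As in \cite{KKL}, units are chosen so that the acceleration due to gravity
and the rate of flow per unit breadth are equal to one. Water occupies the domain $D
= \{ (x,y) \in \RR^2,\ 0 < z < \eta (x,y) \}$, and $\phi$ is the velocity potential.
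The symbols $\nabla$ and $\dv$ always refer to the two horizontal variables. We put
\[ \bu = (u_1, u_2) = \nabla \phi , \quad w = \phi_z , \quad \bn = (n_1, n_2) =
\nabla \eta , \quad \be = (1, 0) .
\]
Both $\phi$ and $\eta$ are supposed to have a period $\ell > 0$ in $y$, and
$\av{\cdot}$ denotes the mean value over this period. Flows in a rectangular channel
of any breadth are included, because they become periodic after even reflection in
the walls. The equations are as follows:
\begin{align}
& \phi_{xx} + \phi_{yy} + \phi_{zz} = 0 && \mbox{in} \ D ; \label{lap} \\
& w = 0 && \mbox{on} \ z = 0 ; \label{bot} \\
& w = \bu \cdot \bn && \mbox{on} \ z = \eta ; \label{kin} \\
& |\bu|^2 + w^2 + 2 \eta = 3 r && \mbox{on} \ z = \eta ; \label{ber} \\
& \av{\int_0^\eta u_1 \, \D z} = 1 . \label{flux}
\end{align}
Here $r$ is Bernoulli's constant. The pressure and the flow force are
\[ p = \frac{3r}{2} - z - \frac{|\bu|^2 + w^2}{2} \quad \mbox{and} \quad \cS =
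\av{\int_0^\eta (p + u_1^2) \, \D z} .
\]
Like the rate of flow, $\cS$ does not depend on $x$ (see \S~1.3).

\subsection{Main results}

A {\it stream} solution has the form $\eta = d$, $\phi = x/d + {\rm const}$, where
$d > 0$ satisfies
\[ r = {\cal R} (d) , \qquad {\cal R} (d) = (2 d + d^{-2}) / 3 . \]
The minimum of ${\cal R}$ is the critical value ${\cal R} (1) = 1$. For $r > 1$ there
are two roots $d_- < 1 < d_+$, which are the depths of the supercritical and
subcritical streams; for $r = 1$ we put $d_\pm = 1$. The Froude numbers of these
streams are $d_\pm^{-3/2}$, and their flow forces are $\cS_\pm (r) = d_\pm^2 / 2 + 1
/ d_\pm$. Thus the conjecture asserts that $r \geq 1$ and $\cS_- (r) \leq \cS \leq
\cS_+ (r)$.

\vspace{1mm}

\noindent {\sc Conditions (A).} The function $\eta$ is locally Lipschitz and $\inf
\eta > 0$. The potential belongs to $C^1 (\bar D)$ and has bounded first
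derivatives. Condition (\ref{kin}) holds almost everywhere.

\vspace{1mm}

The flow need not be unidirectional, and stagnation points are allowed.

\vspace{1mm}

\noindent {\sc Theorem 1.} {\it The following assertions are true for every
non-stream solution of problem $(\ref{lap})$--$(\ref{flux})$ that satisfies
conditions {\rm (A)}.

$(1)$ $r > 1$.

$(2)$ $\inf_x \av{\eta} < d_+$ and $\sup_x \av{\eta} > d_-$.

$(3)$ $\cS \leq 9 r^2 / 8 + 3 / (8 r)$.}

\vspace{1mm}

The bound in (3) is slightly greater than $\cS_+ (r)$ for $r > 1$. To obtain the
sharp bound we restrict the slope. Let $r_* = {\cal R} \big( (10/7)^{1/3} \big) =
1.0136\ldots$

\vspace{1mm}

\noindent {\sc Condition (B).} Almost everywhere
\[ \eta_x^2 + \frac{\eta_y^2}{4} \leq L^2 , \quad \mbox{where} \ \ L = \frac 3 5 \ \
\mbox{if} \ r \geq r_* \ \ \mbox{and} \ \ L = \frac 1 5 \ \ \mbox{if} \ r < r_* .
\]

Unless the head is within $1.4\,\%$ of the critical value, this condition admits
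inclinations up to $30.9^\circ$ along the stream and up to $50^\circ$ across it. For
comparison, the greatest inclination computed for almost highest plane waves is
about $30.37^\circ$ (see \cite{LHF}). Our main result is the following theorem.

\vspace{1mm}

\noindent {\sc Theorem 2.} {\it If a non-stream solution of problem
$(\ref{lap})$--$(\ref{flux})$ satisfies conditions {\rm (A)} and {\rm (B)}, then
\[ \cS < \cS_+ (r) . \]
If $r \geq 1$, and the equations and conditions {\rm (A)}, {\rm (B)} hold only for
$x > x_0$, then $\cS \leq \cS_+ (r)$. In this case equality is possible only when
$w$ is square integrable over $D \cap \{ x > x_0 ,\ 0 < y < \ell \}$.}

\vspace{1mm}

The bound is sharp, because $\cS_+ (r)$ is approached by small Stokes waves. To
interpret the second assertion, let an obstacle be placed in a subcritical stream.
By the momentum theorem, the drag per unit breadth is $\cS_+ (r) - \cS$, where $\cS$
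is evaluated downstream. Hence the drag is non-negative whenever the wake satisfies
(A) and (B), and it is positive if the waves persist far downstream. Another
consequence is a three-dimensional counterpart of the theorem in \cite{KLW}.

\vspace{1mm}

\noindent {\sc Corollary.} {\it Let a non-stream solution satisfy conditions {\rm
(A)} and {\rm (B)}, and let $\eta$ tend to a constant $d$, uniformly in $y$, as $x
\to +\infty$ or as $x \to -\infty$. Then $d = d_-$, and so the Froude number
$d^{-3/2}$ is greater than one.}

\vspace{1mm}

No assumption is made here about the sign of $\eta - d$ or its rate of decay. The
remaining two-dimensional bounds, namely $\cS \geq \cS_- (r)$ and the inequalities
$\eta > d_-$ and $\sup \eta \geq d_+$ of \cite{KK,KKL}, all fail for problem
(\ref{lap})--(\ref{flux}); see Proposition~3 in \S~2.5.

\subsection{Averaging over the depth}

We use identities integrated over vertical segments in place of the hodograph
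transform. Let $(\bF, F_3)$ be a $C^1$ vector field in $D$ that extends continuously
to $\bar D$ together with its three-dimensional divergence, and let $\theta$ be
locally Lipschitz on $\bar D$. Applying the divergence theorem in $\{ \epsilon < z <
\eta - \epsilon \}$ and letting $\epsilon \to 0$, we get
\begin{align}
\dv \int_0^\eta \theta \, \bF \, \D z = {} & \int_0^\eta \big\{ \theta \, (\dv \bF +
\partial_z F_3) + \bF \cdot \nabla \theta + F_3 \theta_z \big\} \, \D z \nonumber \\
& + \theta \, (\bF \cdot \bn - F_3) \big|_{z = \eta} + \theta F_3 \big|_{z=0}
\label{div}
\end{align}
in the sense of distributions. Whenever the expressions are periodic in $y$, the
mean of the left-hand side is the $x$-derivative of a locally Lipschitz function. By
(\ref{lap}), the three fields
\begin{equation}
(\bu , w) , \qquad (u_1 \bu + p \, \be , \ u_1 w) , \qquad (w \bu , \ w^2 + p + z)
\label{fields}
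\end{equation}
are divergence-free. The first two are tangent to the boundary, and so (\ref{div})
with $\theta = 1$ shows that the rate of flow and $\cS$ are constant. Completing the
square with the help of (\ref{flux}), we find for $r \geq 1$ that
\begin{equation}
2 \, (\cS - \cS_\pm) = \av{ \int_0^\eta \big\{ (u_1 - d_\pm^{-1})^2 - u_2^2 - w^2
\big\} \, \D z - (\eta - d_\pm)^2 } . \label{Spm}
\end{equation}

The rest of this subsection is used only in Proposition~2 and in \S~2.3. There we
divide all lengths by $d_+$, leave $\phi$ unchanged and keep the same letters.
Slopes and relations (\ref{lap})--(\ref{kin}), (\ref{flux}) are not affected,
whereas (\ref{ber}) becomes
\begin{equation}
|\bu|^2 + w^2 + 2 \gamma \zeta = 1 \ \ \mbox{on} \ z = \eta , \quad \mbox{where} \
\gamma = d_+^3 \geq 1 , \ \ \zeta = \eta - 1 . \label{ber2}
\end{equation}
In particular, $-1 < \zeta \leq 1 / (2 \gamma)$. The inequality $r \geq r_*$ means
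that $\gamma \geq 10/7$. The third field in (\ref{fields}) turns into
\begin{equation}
\big( w \bu , \ \gamma + (1 + w^2 - |\bu|^2) / 2 \big) . \label{third}
\end{equation}
Put $t = z / \eta$. For a function $F$ on $D$ we write
\[ [F] = \int_0^1 F (x, y, t \eta) \, \D t , \qquad \| F \|^2 = [\, |F|^2 \,] ; \]
square brackets are used in formulae only in this sense. Our variables are
\begin{gather*}
\ba = [\bu] - \be , \qquad \bv = \bu - [\bu] , \qquad \bj = \eta [\bu] - \be = \eta
\ba + \zeta \be , \qquad m = [t w] , \\
\bk = \bu - \frac 1 z \int_0^z \bu \, \D z' , \qquad \bX = [t w \, (\bk - \bv)] .
\end{gather*}
Then $\dv \bj = 0$, $\av{j_1} = 0$ and $\nabla [\phi] = \ba + \be + m \bn$. For the
constant $\Delta = d_+ (\cS - \cS_+)$, formula (\ref{Spm}) gives
\begin{equation}
2 \Delta = \av{ \eta \big( |\ba|^2 + \| \bv \|^2 - \| w \|^2 \big) - 2 \eta \big(
a_2^2 + \| v_2 \|^2 \big) - \gamma \zeta^2 } . \label{Delta}
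\end{equation}

\section{Proofs}

The right-hand side of (\ref{Delta}) has no definite sign. We shall add horizontal
divergences to the expression being averaged, so that it becomes non-positive at
every point.

\subsection{Auxiliary propositions}

The first proposition yields strict inequalities without any hypothesis at infinity.
It plays the role of the argument that excludes the critical head in \cite{KKL}.

\vspace{1mm}

\noindent {\sc Proposition 1.} {\it Let $Y$ be locally Lipschitz on $\RR$, and let
$Y' \leq - \delta - E$ and $Y^2 \leq C E$ almost everywhere, where $\delta \geq 0$
and $C > 0$ are constants. Then $\delta = 0$ and $E = 0$ almost everywhere.}

\vspace{1mm}

{\it Proof.} We have $Y' \leq - Y^2 / C$. Hence $Y$ does not increase, and $(1/Y)'
\geq 1/C$ where $Y \neq 0$. If $Y (x_1) < 0$, then $1/Y$ is negative on $(x_1,
+\infty)$; if $Y (x_1) > 0$, then $1/Y$ is positive on $(-\infty, x_1)$. Both cases
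contradict the bound for $(1/Y)'$. Thus $Y \equiv 0$, and the assertion follows.

\vspace{1mm}

Next we record three elementary relations, in which $i = 1, 2$:
\begin{equation}
3 m^2 \leq \| w \|^2 , \qquad \| k_i \| = \| v_i \| , \qquad |X_i| \leq \pi^{-1} \| w
\| \, \| v_i \| . \label{elem}
\end{equation}
The first is the Schwarz inequality. The second is a known property of Hardy's
averaging operator (cf.\ \cite{BHS}); it follows by integrating $k_i^2 = u_i^2 -
\partial_z \{ z^{-1} (\int_0^z u_i \, \D z')^2 \}$. For the third, note that $t (\bk
- \bv) = - \int_0^t \bv \, \D t'$ vanishes at $t = 0$ and $t = 1$, while $\eta w =
\partial_t \phi$. Integration by parts gives
\begin{equation}
\eta \bX = \big[ (\phi - [\phi]) \, \bv \big] , \label{X}
\end{equation}
and it remains to use Poincar\'e's inequality $\| \phi - [\phi] \| \leq \pi^{-1} \eta
\| w \|$.

For a function $f$ of the depth $\eta$ we put $f^* = \eta f' - f$.

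\vspace{1mm}

\noindent {\sc Proposition 2.} {\it Let conditions {\rm (A)} hold, and let $\lambda$,
$f$ and $h$ be continuous, piecewise smooth functions of $\eta$. Then}
\begin{align}
\dv \big\{ 2 \lambda \eta \, [t w \bu] \big\} = {} & - \lambda \big( 2 \gamma \zeta +
2 a_1 + |\ba|^2 + \| \bv \|^2 - \| w \|^2 \big) \nonumber \\ & + 2 \lambda^* \big\{ m
(\ba + \be) + [t w \bv] \big\} \cdot \bn , \label{I1} \\
\dv \big\{ ([\phi] - x) \, \bj \big\} = {} & \bj \cdot (\ba + m \bn) , \label{I2} \\
\dv \big\{ f \eta \bX \big\} = {} & f \big\{ \| \bv \|^2 + \| w \|^2 - m (\ba + \be)
\cdot \bn \big\} + f^* \bX \cdot \bn , \label{I3} \\
\dv \big\{ 2 h \eta \, [t (1-t) w \bk] \big\} = {} & h \big\{ \| \bv \|^2 + [(3 - 4t)
w^2] \big\} \nonumber \\ & + 2 \big[ \big( h t + h^* (1-t) \big) t w \bk \big] \cdot
\bn . \label{I4}
\end{align}

{\it Proof.} The starred functions occur only in products with $\bn$, and $\bn$
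vanishes almost everywhere on each level set of $\eta$. Hence their values at the
corner points are immaterial.

For (\ref{I1}) we apply (\ref{div}) to the field (\ref{third}) with $\theta = 2
\lambda z / \eta$. Then $\nabla \theta = 2 z \lambda^* \bn / \eta^2$, and the surface
term equals $-2 \lambda \gamma \eta$ by (\ref{kin}) and (\ref{ber2}). Since $\| \bu
\|^2 = 1 + 2 a_1 + |\ba|^2 + \| \bv \|^2$, we obtain (\ref{I1}).

Identity (\ref{I2}) follows from $\dv \bj = 0$ and the formula for $\nabla [\phi]$.

For (\ref{I3}) we take the field $(\bu, w)$ and $\theta = f \, (\phi - [\phi]) /
\eta$. There are no boundary terms, and
\[ \nabla \theta = \frac{f}{\eta} \, (\bv - m \bn) + \frac{f^*}{\eta^2} \, (\phi -
[\phi]) \, \bn , \qquad \theta_z = \frac{f w}{\eta} \, .
\]
In view of (\ref{X}), this gives (\ref{I3}).

Finally, (\ref{lap}) and (\ref{bot}) imply that $\dv (z \bk) = w - z w_z$, whereas
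$\partial_z (z \bk) = z \bu_z = z \nabla w$. Therefore,
\begin{align*}
\dv (2 z w \bk) & = 2 z \bk \cdot \bu_z + 2 w^2 - 2 z w w_z , \\
\partial_z (z w^2 - z |\bk|^2) & = w^2 + 2 z w w_z - 2 z \bk \cdot \bu_z + |\bk|^2 .
\end{align*}
Thus the field $(2 z w \bk , \ z w^2 - z |\bk|^2)$ has divergence $|\bk|^2 + 3 w^2$.
We apply (\ref{div}) to it with $\theta = h \, (\eta - z) / \eta^2$. The boundary
terms vanish, $\theta_z = - h / \eta^2$ and $\nabla \theta = \eta^{-2} \big( h t +
h^* (1-t) \big) \bn$. Using $\| \bk \| = \| \bv \|$, we arrive at (\ref{I4}). The
proposition is proved.

\vspace{1mm}

For $\lambda = 1$ and $\lambda = \eta$, formula (\ref{I1}) is an identity of Rellich
or virial type. Such identities are classical for steady waves (see \cite{LH}), and
they are used in the multiplier arguments of \cite{A,AIT,AZ} for unsteady ones.
Formula (\ref{I4}) estimates the horizontal velocity $\bv$ by the vertical one. It
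is related to Friedrichs' inequality for conjugate harmonic functions (cf.\
\cite{HP}), but it does not contain the depth-averaged velocity, which is essential
for long waves.

\subsection{Proof of Theorem 1}

We work in the original variables. Let $\phi^0$ and $\bu^0$ be the values of $\phi$
and $\bu$ on the bottom, and put
\[ I = \av{\int_0^\eta \! u_1 w \, \D z} , \ \ J = \av{\int_0^\eta \! \big( \phi -
\av{\phi^0} \big) u_1 \, \D z} , \ \ M = \av{\int_0^\eta \! (|\bu|^2 + w^2) \, \D z} .
\]
We apply (\ref{div}) to the third field in (\ref{fields}) with $\theta = 1$, and to
the first one with $\theta = \phi - \av{\phi^0}$. This yields
\begin{equation}
I' = \frac{3r}{2} - \av{\eta} - \frac 1 2 \av{|\bu^0|^2} , \qquad J' = M - \av{u_1^0}
. \label{IJ}
\end{equation}
For $d > 0$ let
\[ E_d = \frac 1 d \av{\int_0^\eta \big( |\bu - \be / d|^2 + w^2 \big) \, \D z} +
\frac 1 2 \av{|\bu^0 - \be / d|^2} .
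\]
Expanding the squares and using (\ref{flux}) and (\ref{IJ}), we obtain
\begin{equation}
(I - J / d)' = \frac 3 2 \big( r - {\cal R} (d) \big) - (1 - d^{-3}) \big( \av{\eta}
- d \big) - E_d . \label{head}
\end{equation}
This formula replaces the identity of Wheeler \cite{W} on which the argument in
\cite{KKL} relies. The velocity and $\eta$ are bounded, and
\[ \big| \phi - \av{\phi^0} \big| \leq \int_0^\eta |w| \, \D z + \ell \av{|u_2^0|} . \]
Hence $I$ and $J$ are bounded and $(I - J/d)^2 \leq C E_d$. If $E_d \equiv 0$, then
the velocity is constant, and the solution is a stream by (\ref{ber}).

Suppose that $r \leq 1$. Then (\ref{head}) with $d = 1$ and Proposition~1 give $E_1
\equiv 0$, which proves (1). If $\av{\eta} \geq d_+$ for all $x$, then the same
argument applies with $d = d_+$. If $\av{\eta} \leq d_-$ for all $x$, then it
applies with $d = d_-$. This proves (2).

For (3) we put $I_1 = \av{\int_0^\eta z u_1 w \, \D z}$ and use the third field in
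(\ref{fields}) with $\theta = z$:
\[ I_1' = \frac{3r}{2} \av{\eta} - \av{\eta^2} - \frac M 2 + \av{\int_0^\eta w^2 \,
\D z} .
\]
The definition of $\cS$ now gives
\[ \cS - \frac{I_1'}{2} = \frac{3r}{4} \av{\eta} + \frac{3M}{4} - \av{\int_0^\eta
\Big( u_2^2 + \frac 3 2 w^2 \Big) \D z} .
\]
Eliminating $\av{\eta}$ and $M$ by means of (\ref{IJ}), we get
\[ \cS + \Big( \frac{3 r I}{4} - \frac{3J}{4} - \frac{I_1}{2} \Big)' \leq \frac{9
r^2}{8} + \frac 3 8 \av{2 u_1^0 - r |\bu^0|^2} \leq \frac{9 r^2}{8} + \frac{3}{8r} \,
.
\]
The differentiated function is bounded, and so (3) follows.

\subsection{Proof of Theorem 2}

We use the rescaled variables of \S~1.3; this is possible because $r \geq 1$, by
Theorem~1 or by hypothesis. Take positive constants $\sigma$, $\mu$ and functions
$\lambda$, $f$, $h$ of $\eta$, to be chosen below, and put
\[ Y = \av{ 2 \lambda \eta [t w u_1] - \mu ([\phi] - x) j_1 - f \eta X_1 - 2 h \eta
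[t (1-t) w k_1] } .
\]
Formula (\ref{Delta}) and Proposition~2 give $2 \sigma \Delta + Y' = \av{\cal Q}$,
where
\begin{equation}
{\cal Q} = - \Pi - (\alpha + 2 \sigma \eta) a_2^2 + m \, \bb \cdot \bn - q_1 \| v_1
\|^2 - q_2 \| v_2 \|^2 + \bT \cdot \bn - [c w^2] \label{Q}
\end{equation}
and
\begin{gather*}
\alpha = (\mu - \sigma) \eta + \lambda , \qquad \Pi = \alpha a_1^2 + (\mu \zeta + 2
\lambda) a_1 + \gamma \zeta (\sigma \zeta + 2 \lambda) , \\
q_1 = f + h + \lambda - \sigma \eta , \qquad q_2 = q_1 + 2 \sigma \eta , \qquad c = 2
f - q_1 + 4 h (1-t) , \\
\bb = (2 \lambda^* + f) (\ba + \be) - \mu \bj , \\
\bT = 2 \lambda^* [t w \bv] - f^* \bX - 2 \big[ \big( h t + h^* (1-t) \big) t w \bk
\big] .
\end{gather*}
We shall choose the multipliers so that almost everywhere
\begin{equation}
{\cal Q} \leq - \big( \| w \|^2 + a_2^2 \big) / 50 . \label{key}
\end{equation}

Let us first deduce the theorem from this inequality. Put $E = \av{\| w \|^2 +
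a_2^2} / 50$, so that $Y' \leq - 2 \sigma \Delta - E$. Three of the four terms in $Y$
are bounded by $C \av{\| w \|}$. In the remaining term $x$ can be replaced by
$\av{[\phi]}$, because $\av{j_1} = 0$. Since $\partial_y [\phi] = a_2 + m n_2$, that
term is bounded by $C \av{|a_2| + \| w \|}$. Thus $Y$ is bounded and $Y^2 \leq C E$.

If the solution is defined for all $x$ and $\Delta \geq 0$, then Proposition~1 gives
$w = 0$ and $a_2 = 0$. Hence $\phi$ depends on $x$ only. It is linear by
(\ref{lap}), and the solution is a stream by (\ref{ber2}). This proves the first
assertion. If the solution is defined for $x > x_0$, then
\[ \int_{x_0}^{x_1} (2 \sigma \Delta + E) \, \D x \leq 2 \sup |Y| \quad \mbox{for all}
\ x_1 > x_0 ,
\]
which proves the second one.

It remains to establish (\ref{key}). Each of our choices will satisfy
\begin{equation}
\alpha \geq 1 , \quad q_1 > 0 , \quad b_1^2 \leq K_1 \Pi , \quad |b_2| \leq \mu \eta
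|a_2| , \quad |T_i| \leq \beta \| v_i \| \ \ (i = 1,2) , \label{hyp}
\end{equation}
where $K_1 > 0$, and $\beta$ depends only on $\eta$ and $w$. Put $K_2 = \mu^2 \eta /
(2 \sigma)$. Applying Young's inequality in (\ref{Q}), we obtain
\[ {\cal Q} + a_2^2 \leq - [c w^2] + \frac 1 4 \sum_{i=1}^2 n_i^2 \Big(
\frac{\beta^2}{q_i} + K_i m^2 \Big) .
\]
By condition (B), the right-hand side does not exceed $- \min \{ G_1, G_2 \}$, where
\[ G_1 = [c w^2] - \frac{L^2}{4} \Big( \frac{\beta^2}{q_1} + K_1 m^2 \Big) , \qquad
G_2 = [c w^2] - L^2 \Big( \frac{\beta^2}{q_2} + K_2 m^2 \Big) .
\]
So it suffices to verify (\ref{hyp}) and the inequalities $G_i \geq \| w \|^2 / 50$.
We shall use the fact that the square of an affine function divided by a positive
concave function is convex.

\vspace{1mm}

\noindent {\it Case I: $\gamma \geq 1$, $L = 1/5$.} Here $0 < \eta \leq 3/2$. We take
\[ \sigma = 18 , \quad \mu = 24 , \quad \lambda = \zeta^2 - 6 \zeta , \quad f = 14 - 2
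\eta^2 , \quad h = 18 \eta .
\]
Then $2 \lambda^* = - f$, $f^* = -14 - 2 \eta^2$, $h^* = 0$, and
\begin{gather*}
\alpha = 6 + \zeta^2 , \quad \bb = -24 \, \bj , \quad K_2 = 16 \eta \leq 24 , \\
q_1 = 21 - 8 \eta - \eta^2 , \quad q_2 = 21 + 28 \eta - \eta^2 , \quad c \geq 7 + 8
\eta - 3 \eta^2 .
\end{gather*}
With $s = a_1 + \zeta$ we have
\begin{align*}
\Pi & \geq (6 + \zeta^2) a_1^2 + 2 \zeta (6 + \zeta) a_1 + \zeta^2 (6 + 2 \zeta) \\
& = (3 + 2 \eta) s^2 + (2 s - j_1)^2 \geq 3 s^2 + (2s - j_1)^2 \geq \frac 3 7 j_1^2 ,
\end{align*}
and so we can take $K_1 = 1344$. By (\ref{elem}) we can take $\beta = (22 + 32 \eta)
\| w \|$, because
\[ 14 - 2 \eta^2 + \frac{14 + 2 \eta^2}{3} + 36 \eta = 22 + 32 \eta - \frac{(2 \eta -
3)^2 + 1}{3} \, .
\]
Thus (\ref{hyp}) holds. Since $3 m^2 \leq \| w \|^2$, we get
\begin{align*}
G_1 & \geq \Big\{ 7 + 8 \eta - 3 \eta^2 - \frac{(22 + 32 \eta)^2}{100 \, q_1} - 4.48
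\Big\} \| w \|^2 , \\
G_2 & \geq \Big\{ 7 + 8 \eta - 3 \eta^2 - \frac{(22 + 32 \eta)^2}{25 \, q_2} - 0.32
\Big\} \| w \|^2 .
\end{align*}
Both expressions in braces are concave for $0 \leq \eta \leq 3/2$. The first exceeds
$2$ at $\eta = 0$ and $1/2$ at $\eta = 3/2$. The second exceeds $5$ at both
end-points. This settles Case~I.

\vspace{1mm}

\noindent {\it Case II: $\gamma \geq 10/7$, $L = 3/5$.} Here $\zeta \leq 7/20$. We
take
\[ \sigma = 14 , \quad \mu = 18 , \quad \lambda = -5 \zeta , \quad f = 10 \max \{ 1,
\eta \} , \quad h = \max \{ 9 \eta , \, 14 \eta - 5 \} .
\]
Then $\lambda^* = -5$, $\alpha = 5 - \eta$ and $\Pi \geq (5 - \eta) a_1^2 + 8 \zeta
a_1 + \frac{40}{7} \zeta^2$. For fixed $\eta$ the last expression is a positive
definite form in $(a_1, \zeta)$. The Schwarz inequality for it gives
\begin{equation}
(\rho a_1 + \tau \zeta)^2 \leq \frac{40 \rho^2 - 56 \rho \tau + 7 (5 - \eta)
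\tau^2}{88 - 40 \eta} \, \Pi \quad \mbox{for all} \ \rho, \tau \in \RR . \label{CS}
\end{equation}
We also need the inequality
\begin{equation}
\big[ (51 - 36 t - 14.112 \, t^2) w^2 \big] \geq 19.35 \, m^2 + 0.096 \, \| w \|^2 .
\label{weight}
\end{equation}
To prove it, note that for $0 \leq t \leq 1$ the weight on the left is at least
$0.096 + c_0 (t)$, where $c_0 (t) = 14 \, (1.01 - t) (t + 3.6)$. Furthermore, $m^2
\leq [t^2 / c_0] \, [c_0 w^2]$, and
\[ \Big[ \frac{t^2}{c_0} \Big] = \frac{1}{14} \Big( \frac{1.01^2 \log 101 + 3.6^2
\log (23/18)}{4.61} - 1 \Big) < 0.051 < \frac{1}{19.35} \, .
\]

Consider first the points where $\eta \geq 1$. There $f^* = 0$, $h^* = 5 < h$, $h
\geq 9 \eta$, and
\[ q_1 = 5 \eta , \quad q_2 = 33 \eta , \quad c \geq \eta (51 - 36 t) , \quad \bb = -
(18 + 8 \zeta) \ba - 8 \zeta \be .
\]
In particular, $|b_2| \leq 18 \eta |a_2|$. We can take $\beta = (10 + 2h) \| t w \| =
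28 \eta \| t w \|$. By (\ref{CS}),
\[ b_1^2 \leq \frac{836 + 936 \zeta + 320 \zeta^2}{6 - 5 \zeta} \, \Pi \leq 215 \,
\eta \, \Pi ;
\]
the second inequality reduces to $721 \zeta + 1395 \zeta^2 \leq 454$, which is true
for $0 \leq \zeta \leq 7/20$. Thus (\ref{hyp}) holds with $K_1 = 215 \eta$. Since
$q_2 > 4 q_1$ and $4 K_2 = 324 \eta / 7 < K_1$, it follows from (\ref{weight}) that
\[ G_2 \geq G_1 \geq \eta \Big\{ \big[ (51 - 36 t - 14.112 \, t^2) w^2 \big] - 19.35
\, m^2 \Big\} \geq 0.096 \, \| w \|^2 .
\]

Now consider the points where $\eta < 1$. There $f^* = -10$, $h^* = 0$, and
\[ q_1 = 15 - 10 \eta , \quad q_2 = 15 + 18 \eta , \quad c = 5 + 10 \eta + 36 \eta
(1-t) , \quad \bb = -18 \, \bj .
\]
By (\ref{CS}),
\[ j_1^2 \leq \frac{40 \eta^2 - 63 \eta + 35}{88 - 40 \eta} \, \Pi \leq \frac 2 5 \,
\Pi ,
\]
because $1 + 235 \eta - 200 \eta^2 > 0$. So we can take $K_1 = 129.6$. The
definition of $\bX$ shows that $\bT = (1 - \eta) \bT^{(0)} + \eta \bT^{(1)}$, where
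\[ \bT^{(0)} = -10 \, [t w \bv] + 10 \, \bX , \qquad \bT^{(1)} = -20 \, [t w \bv] +
[(10 - 18 t) t w \bk] .
\]
By (\ref{elem}) and the inequality $|10 - 18 t| \, t \leq 8 t + 1/18$, we can take
\[ \beta = (1 - \eta) \beta_0 + \eta \beta_1 , \quad \mbox{where} \ \ \beta_0 = 13.2
\, \| w \| , \ \ \beta_1 = 28 \, \| t w \| + \| w \| / 18 .
\]
Thus (\ref{hyp}) holds. Let us fix $w$ as a function of $t$ and regard $\eta$ as a
parameter. Then $G_1$ and $G_2$ are concave for $0 \leq \eta \leq 1$, and only the
end-points have to be checked. At $\eta = 0$ we have $K_2 = 0$, and
\[ G_1 \geq (5 - 1.046 - 3.888) \, \| w \|^2 = 0.066 \, \| w \|^2 , \qquad G_2 \geq (5
- 4.2) \, \| w \|^2 .
\]
At $\eta = 1$ we again have $q_2 > 4 q_1$ and $4 K_2 < K_1$. Moreover, $K_1 < 215$
and $\beta_1^2 \leq 784 \, \| t w \|^2 + 4 \, \| w \|^2$. Hence (\ref{weight}) gives
\[ G_2 \geq G_1 \geq (0.096 - 0.072) \, \| w \|^2 = 0.024 \, \| w \|^2 . \]
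This establishes (\ref{key}) in all cases and completes the proof of Theorem~2.

\subsection{Proof of the corollary}

We return to the original variables. Let $x_n$ tend to the infinity at which $\eta
\to d$. The harmonic functions $\phi (x + x_n, y, z) - \phi (x_n, 0, 0)$ have
uniformly bounded gradients and extend evenly across the bottom. Hence a subsequence
converges with its derivatives, locally uniformly for $0 \leq z < d$, to a function
$\phi_\infty$.

Relations (\ref{lap})--(\ref{kin}) mean that $\int_D (\bu \cdot \nabla \chi + w
\chi_z) = 0$ for every $\chi \in C_0^\infty (\RR^3)$. By dominated convergence,
$\phi_\infty$ is a weak solution of the homogeneous Neumann problem in the layer $0
< z < d$. Repeated reflection extends it to a harmonic function on $\RR^3$ with
bounded gradient, and so it is linear. It is periodic in $y$ and even in $z$, and
therefore (\ref{flux}) gives $\phi_\infty = x / d$.

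We integrate the first formula in (\ref{IJ}) over $(x_n, x_n + 1)$ and pass to the
limit, which yields $r = {\cal R} (d)$. Hence $d = d_+$ or $d = d_-$. In the former
case, evaluating the flow force at $x_n$ and letting $n \to \infty$, we get $\cS =
\cS_+ (r)$, contrary to Theorem~2. Thus $d = d_-$, and $d_- < 1$ by Theorem~1.

\subsection{Flows violating the lower bounds}

\noindent {\sc Proposition 3.} {\it Problem $(\ref{lap})$--$(\ref{flux})$ has
solutions that satisfy conditions {\rm (A)} and {\rm (B)}, and for which
\[ \cS < \cS_- (r) , \qquad \inf \eta < d_- , \qquad \sup \eta < d_+ . \]}

{\it Proof.} We place a plane wave obliquely on a fast stream. Take a small plane
Stokes wave on water of finite depth (see \cite{S}), with a non-constant profile
$\eta_0 (\xi)$ such that $|\eta_0'| \leq 1/5$, and with potential $U_0 \xi + \varphi
(\xi, z)$. Here $U_0 > 0$, the functions $\eta_0$ and $\varphi$ are smooth and
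periodic in $\xi$, and $2 U_0 \varphi_\xi + \varphi_\xi^2 + \varphi_z^2 + 2 \eta_0$
equals a constant $C_0$ on the surface. Let $H$ be the mean value of $\eta_0$. For
$U > U_0$ put
\[ \xi = \frac{U_0}{U} \, x + \sqrt{1 - \frac{U_0^2}{U^2}} \; y , \qquad \phi = U x +
\varphi (\xi, z) , \qquad \eta = \eta_0 (\xi) .
\]
These functions are periodic in $y$ and satisfy (\ref{lap})--(\ref{ber}) with $3 r =
U^2 + C_0$. The rate of flow is $Q = U H + O (U^{-1})$ as $U \to \infty$.

For this rate of flow the depths $d_\pm$ solve $Q^2 d^{-2} + 2 d = U^2 + C_0$. Hence
$d_- = H + O (U^{-2})$ and $d_+ \to \infty$, which proves the two inequalities for
$\eta$ when $U$ is large. Formula (\ref{Spm}) holds with $d_-^{-1}$ replaced by $Q /
d_- = U + O (U^{-1})$. Since also $u_1 = U + O (U^{-1})$, we obtain
\[ 2 \, (\cS - \cS_-) \leq - \av{(\eta - H)^2} + O (U^{-2}) . \]
The mean value on the right is positive and independent of $U$, and so $\cS < \cS_-$
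for large $U$. Rescaling to the unit rate of flow preserves slopes and all three
inequalities. The proposition is proved.

\section{Concluding remarks}

The three parts of the Benjamin--Lighthill conjecture behave differently in three
dimensions. The bound for the head holds with no restriction on the slope. In
dimensional terms, no steady irrotational flow satisfying conditions (A) carries
more water along a rectangular channel than the critical uniform stream with the
same head. The upper bound for the flow force holds under condition (B), whatever
the breadth of the channel, and it implies that solitary waves are supercritical.
The lower bound fails, because a supercritical stream supports oblique waves,
although it supports no small periodic waves with crests normal to the current.

Two questions are left open. First, we have not removed condition (B) from
Theorem~2, and we do not know whether this can be done. The constants in (B) are not
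optimal, but some restriction is inherent in our method, since the expression
(\ref{Q}) is linear in $\nabla \eta$. Second, the flows in Proposition~3 are
periodic across the stream but do not satisfy the conditions on vertical walls. We
expect small short-crested waves on a supercritical stream to violate the lower
bounds in a channel with walls as well. Their construction involves small divisors
(cf.\ \cite{IP}) and is not attempted here.

\end{document}
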